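\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\field}{\mathbf{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{A short proof of the local characterization of rectangle-decomposable persistence modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Botnan, Lebovici and Oudot proved that a pointwise finite-dimensional representation of a product of two totally ordered sets is a direct sum of rectangle modules as soon as its restrictions to squares are. They assumed a countability condition on the two sets, and conjectured that it can be dropped. We give a short, self-contained proof of their theorem which does not use this condition, and so also proves their conjecture. The proof rests on one observation: any maximal rectangle on which no internal morphism vanishes is the support of a direct summand.
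\end{abstract}

\section{Introduction}
\label{sec:introduction}

By work of Crawley-Boevey~\cite{CB} and of Botnan and Crawley-Boevey~\cite{BCB}, a pointwise finite-dimensional (pfd) representation of a totally ordered set is a direct sum of interval modules. The supports of the summands make up the barcode used in topological data analysis. Over a product $X\times Y$ of two totally ordered sets no such description exists in general, and one looks for conditions that guarantee it and are easy to test.

Botnan, Lebovici and Oudot~\cite{BLO} found such a condition for direct sums of \emph{rectangle modules}: under a countability hypothesis on $X$ and~$Y$, it is enough to inspect the representation on four points at a time. Their proof attaches a submodule to every rectangle, then shows that these submodules are independent and that they span.

In this paper we split off one rectangle at a time, and we choose that rectangle to be as large as possible. For this choice, the projection onto the summand is given by a linear form on a direct limit, and the inclusion of the summand is given by the same construction applied to the dual representation. The argument needs only linear algebra and Zorn's lemma, and it applies to all totally ordered sets $X$ and~$Y$.

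Section~\ref{sec:main} gives the precise statement and relates it to earlier work. The proof follows in Sections~\ref{sec:summand} and~\ref{sec:cover}.

\section{Main question and results}
\label{sec:main}

\subsection{Preliminaries}

\begin{conv}
Throughout, $\field$ is a field, $X$ and $Y$ are totally ordered sets, and $X\times Y$ is ordered coordinatewise. We write $p=(p_x,p_y)$ for its points.
\end{conv}

\subsubsection{Persistence modules}
A \emph{persistence module}, or simply a \emph{module}, is a functor $M$ from $X\times Y$ to $\field$-vector spaces. It consists of spaces $M_p$ and of \emph{internal morphisms} $\rho_p^q\colon M_p\to M_q$ for $p\le q$. It is \emph{pfd} if every $M_p$ has finite dimension. Morphisms of modules are natural transformations, and submodules and direct sums are taken pointwise.

The \emph{dual} $M^*$ is the module over $X^\op\times Y^\op$ with spaces $M_p^*$ and internal morphisms the transposes $(\rho_p^q)^*\colon M_q^*\to M_p^*$. When $M$ is pfd we identify $M^{**}$ with~$M$.

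\subsubsection{Rectangles and squares}
A \emph{rectangle} is a product $R=I\times J$ of non-empty intervals (convex subsets) $I\subseteq X$ and $J\subseteq Y$. With any two points $p$ and $q$, it contains their coordinatewise minimum $p\wedge q$ and maximum $p\vee q$.

The \emph{rectangle module} $\field_R$ has the space $\field$ at the points of $R$ and $0$ elsewhere, with identity maps between points of~$R$. Every endomorphism of $\field_R$ is a scalar, since for $p,q\in R$ naturality forces its components at $p$, $p\vee q$ and $q$ to agree. A module is \emph{rectangle-decomposable} if it is isomorphic to a direct sum of rectangle modules.

A \emph{square} is a subset $\{x,x'\}\times\{y,y'\}$ with $x<x'$ and $y<y'$. It is itself a product of two totally ordered sets, so the above definitions apply to it.

\subsection{Local characterization}

The question is whether rectangle-decomposability can be tested on squares. The test has the following algebraic form.

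\begin{defi}[Weak exactness~\cite{BLOfinite,BLO}]
A module $M$ is \emph{weakly exact} if, for all $s\le t$,
\begin{align}
\Ima\rho_s^t &= \Ima\rho_{(s_x,t_y)}^t\cap\Ima\rho_{(t_x,s_y)}^t, \tag{I}\label{eq:I}\\
\Ker\rho_s^t &= \Ker\rho_s^{(s_x,t_y)}+\Ker\rho_s^{(t_x,s_y)}. \tag{K}\label{eq:K}
\end{align}
\end{defi}

\begin{rk}
\label{rk:sums}
In a direct sum, both sides of \eqref{eq:I} and \eqref{eq:K} are computed summand by summand. Hence a direct sum is weakly exact if and only if each of its summands is.
\end{rk}

\subsection{State of the art}

Cochoy and Oudot~\cite{CO} characterized locally the pfd modules over $\R^2$ that decompose into \emph{blocks}, that is, lower-left or upper-right quadrants and horizontal or vertical bands. Botnan and Crawley-Boevey~\cite{BCB} gave a shorter proof, valid for arbitrary $X$ and $Y$, which Lebovici, Lerch and Oudot~\cite{LLO} extended to any number of parameters. For general rectangles, Botnan, Lebovici and Oudot first treated finite $X$ and $Y$~\cite{BLOfinite}, and then proved the following.

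\begin{thm}[{\cite[Thms.~2.9 and~2.11]{BLO}}]
\label{thm:BLO}
Assume that every interval of $X$ and every interval of $Y$ has a countable coinitial subset. For a pfd module over $X\times Y$, rectangle-decomposability is then equivalent to rectangle-decomposability on all squares, and also to weak exactness.
\end{thm}

They conjectured that the assumption on $X$ and $Y$ is superfluous~\cite[Conj.~9.1]{BLO}. The introduction of~\cite{LLO} recalls the theorem without that assumption, but refers for it to~\cite{BCB,BLOfinite,BLO,CO}, where only the case of blocks is established in this generality. We know of no earlier proof of the conjecture, and of no proof of Theorem~\ref{thm:BLO} other than the original one.

\subsection{Our result}

We prove Theorem~\ref{thm:BLO} in the conjectured generality.

\begin{thm}
\label{thm:main}
Let $X$ and $Y$ be arbitrary totally ordered sets, and let $M$ be a pfd module over $X\times Y$. The following are equivalent:
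\begin{enumerate}[label=\textup{(\roman*)}]
\item $M$ is rectangle-decomposable;
\item the restriction of $M$ to every square is rectangle-decomposable;
\item $M$ is weakly exact.
\end{enumerate}
\end{thm}

\subsection{Paper outline}
\label{sec:outline}

Two of the implications are routine, and we settle them here. A rectangle meets a square in the empty set or in a rectangle of that square, so (i) implies~(ii).

Assume (ii), and let $s\le t$. If $s$ and $t$ share a coordinate, then \eqref{eq:I} and \eqref{eq:K} hold in any module. Otherwise they involve only the square with corners $s$ and $t$, so by Remark~\ref{rk:sums} it is enough to check them for a rectangle module $\field_R$ over this square. If $s,t\in R$, all the maps involved are identities. If not, then $\rho_s^t=0$ and one of $(s_x,t_y)$, $(t_x,s_y)$ lies outside $R$, so both sides of \eqref{eq:I} are zero and both sides of \eqref{eq:K} are the whole space at~$s$. Thus (ii) implies~(iii).

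The substance of the theorem is that (iii) implies~(i). Section~\ref{sec:summand} produces one rectangle summand, and Section~\ref{sec:cover} passes from one summand to a full decomposition.

\subsection{Comparison to earlier proofs}

The proof in~\cite[Secs.~3--6]{BLO} starts from the functorial filtrations of~\cite{CB,CO}. For each rectangle it builds an auxiliary weakly exact submodule, and inside it a candidate summand, by means of inverse limits; this is where countability is needed. It then proves that the sum of the candidates is direct. To show that the sum is all of $M$, it compares the filtrations with those on a suitable finite grid and invokes the finite case~\cite{BLOfinite}, which is itself an induction starting from Gabriel's theorem. We use none of these steps. We also use no other decomposition theorem, whether for one parameter, for finite grids, or into indecomposables.

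Several of our tools are borrowed. Defining a morphism by a linear form on a direct limit is how Botnan and Crawley-Boevey show that directed ideals support injective modules~\cite[Lem.~2.1]{BCB}, and they too combine this with a minimal-dimension argument and with duality~\cite[Lems.~2.2 and~2.3]{BCB}. Our minimal rank plays the role of the rank of the limit-to-colimit map over a rectangle $R$, which is known to count the summands $\field_R$ of the \emph{restriction} of $M$ to $R$; see~\cite{CL} and~\cite[Sec.~3]{BDL}. The exhaustion argument of Section~\ref{sec:cover} appears in this form in Gan and Upegui Keagy~\cite[Sec.~3]{GK}. What we add is the choice of a maximal rectangle, together with Step~3 of Section~\ref{sec:proof-lemma}, where maximality is used to obtain a summand of $M$ itself.

\section{Maximal live rectangles support summands}
\label{sec:summand}

This section contains the core of the proof. Recall that $\rho_p^q$ denotes the internal morphisms of~$M$.

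\begin{defi}
A rectangle $R$ is \emph{live} in $M$ if $\rho_p^q\neq0$ for all $p\le q$ in~$R$. A \emph{maximal live rectangle} is a live rectangle that is contained in no other one.
\end{defi}

\begin{prop}
\label{prop:summand}
Let $M$ be pfd and weakly exact, and let $R$ be a maximal live rectangle in~$M$. Then $M$ has a direct summand isomorphic to~$\field_R$.
\end{prop}

We deduce the proposition from the next lemma, whose proof is given in Section~\ref{sec:proof-lemma}. The lemma uses only one half of weak exactness.

\begin{lem}
\label{lem:projection}
Let $M$ be a pfd module satisfying \eqref{eq:I} for all comparable pairs, and let $R$ be a maximal live rectangle in~$M$. Let $s\le t$ in $R$ be such that $\rho_s^t$ has minimal rank among the maps $\rho_p^q$ with $p\le q$ in~$R$. Then, for every non-zero $w\in\Ima\rho_s^t$, there is a morphism $g\colon M\to\field_R$ with $g_t(w)=1$.
\end{lem}

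\begin{proof}[Proof of Proposition~\ref{prop:summand}]
Choose $s\le t$ in $R$ with $\rho_s^t$ of minimal rank. As $R$ is live, there is $\mu\in M_t^*$ with $\mu\circ\rho_s^t\neq0$.

The image of a transpose is the annihilator of the kernel, and the annihilator of a sum is the intersection of the annihilators. So \eqref{eq:K} for $M$ gives \eqref{eq:I} for~$M^*$. Since transposition preserves ranks, Lemma~\ref{lem:projection} applies to $M^*$ and $R$, with the roles of $s$ and $t$ exchanged, and to the vector $\mu\circ\rho_s^t\in\Ima(\rho_s^t)^*$. It yields a morphism $h\colon M^*\to\field_R$ over $X^\op\times Y^\op$ with $h_s(\mu\circ\rho_s^t)=1$. The transpose of $h$ is a morphism $f\colon\field_R\to M^{**}=M$ over $X\times Y$ such that
\[
\mu\bigl(\rho_s^t(f_s(1))\bigr)=1 .
\]
Thus $w:=f_t(1)=\rho_s^t(f_s(1))$ is a non-zero element of $\Ima\rho_s^t$. Applying the lemma to $M$ now gives $g\colon M\to\field_R$ with $g_t(f_t(1))=1$. The endomorphism $g\circ f$ of $\field_R$ is a scalar, so it is the identity. Hence $M=\Ima f\oplus\Ker g$ with $\Ima f\simeq\field_R$.
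\end{proof}

\subsection{Proof of Lemma~\ref{lem:projection}}
\label{sec:proof-lemma}

Write $R=I\times J$. Let $I^-$ be the set of elements of $X$ lying strictly below all of $I$, and define $J^-\subseteq Y$ likewise. The points lying below some point of $R$ form the rectangle
\[
D=(I^-\cup I)\times(J^-\cup J).
\]
Let $C=\varinjlim_{p\in D}M_p$, with canonical maps $\iota_p\colon M_p\to C$, so that $\iota_p=\iota_q\circ\rho_p^q$ for $p\le q$ in~$D$. Since $D$ is directed, two vectors have the same image in $C$ if and only if they have the same image in $M_u$ for some $u\in D$.

Each column and each row of $D$ determines a subspace of $C$:
\[
A_x=\bigcup_{y\in J^-\cup J}\Ima\iota_{(x,y)}\quad(x\in I^-\cup I),
\qquad
B_y=\bigcup_{x\in I^-\cup I}\Ima\iota_{(x,y)}\quad(y\in J^-\cup J).
\]
These are subspaces because the unions are nested, and they increase with $x$ and with $y$ respectively. Put $A^-=\sum_{x\in I^-}A_x$ and $B^-=\sum_{y\in J^-}B_y$, an empty sum being zero. Finally, put $c=\iota_t(w)$.

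\step{Step 1.} \emph{We have $A_x\cap B_y=\Ima\iota_{(x,y)}$ for all $(x,y)\in D$.}

The inclusion $\supseteq$ is clear. An element of $A_x\cap B_y$ is represented both by a vector of some $M_{(x,y')}$ and by a vector of some $M_{(x',y)}$. These two vectors have a common image $z\in M_u$ for some $u\in D$ above $(x,y')$ and $(x',y)$. By~\eqref{eq:I},
\[
z\in\Ima\rho_{(x,u_y)}^u\cap\Ima\rho_{(u_x,y)}^u=\Ima\rho_{(x,y)}^u .
\]
So the given element $\iota_u(z)$ lies in $\Ima\iota_{(x,y)}$.

\step{Step 2.} \emph{The vector $c$ is non-zero, and it lies in $\Ima\iota_p$ for all $p\in R$.}

Any $u\ge t$ in $D$ belongs to $R$. By minimality of the rank, $\rho_s^u=\rho_t^u\circ\rho_s^t$ has the same rank as $\rho_s^t$. So $\rho_t^u$ is injective on $\Ima\rho_s^t$, and $\rho_t^u(w)\neq0$. This shows that $c\neq0$. For the same reason, given $p\in R$, the map $\rho_{p\wedge s}^t=\rho_s^t\circ\rho_{p\wedge s}^s$ has the same image as $\rho_s^t$. Hence $c\in\Ima\iota_{p\wedge s}\subseteq\Ima\iota_p$.

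\step{Step 3.} \emph{The vector $c$ does not lie in $A^-+B^-$.}

Suppose that $c=a+b$ with $a\in A^-$ and $b\in B^-$. As $c\neq0$, we may assume that $a\neq0$, the two coordinates playing symmetric roles. Then $a\in A_{x_0}$ for some $x_0\in I^-$. Extend $R$ to the left as far as $x_0$, to obtain the rectangle
\[
R'=\{x\in I^-\cup I\mid x\ge x_0\}\times J\ \supsetneq\ R .
\]
Let $p=(x,y)\in R'$. On the one hand, $a\in A_{x_0}\subseteq A_x$. On the other hand, $y\in J$, so $c\in B_y$ by Step~2 and $b\in B^-\subseteq B_y$, whence $a=c-b\in B_y$. Step~1 gives $a\in\Ima\iota_p$, and therefore $\iota_p\neq0$. For $p\le q$ in $R'$, the equality $\iota_p=\iota_q\circ\rho_p^q$ now forces $\rho_p^q\neq0$. So $R'$ is live, contradicting the maximality of~$R$.

\step{Step 4.} \emph{Construction of $g$.}

By Step~3, there is a linear form $\lambda\colon C\to\field$ that vanishes on $A^-+B^-$ and satisfies $\lambda(c)=1$. Set $g_p=\lambda\circ\iota_p$ for $p\in R$, and $g_p=0$ otherwise. Then $g_t(w)=1$. It remains to check naturality for $p\le q$. There is nothing to check if $q\notin R$. If $q\in R$, then $p\in D$ and $g_q\circ\rho_p^q=\lambda\circ\iota_p$. For $p\in R$ this is $g_p$, as required. For $p\notin R$ it is zero, as required, because then $p_x\in I^-$ or $p_y\in J^-$, so that $\Ima\iota_p\subseteq A^-+B^-$. \qed

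\section{Rectangle summands exhaust the module}
\label{sec:cover}

We now complete the proof of the main theorem by splitting off summands until nothing is left.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:outline}, it remains to show that a pfd and weakly exact module $M$ is rectangle-decomposable.

Consider the pairs $(\mathcal S,N)$, where $\mathcal S$ is a set of submodules of $M$ each isomorphic to a rectangle module, and $N$ is a submodule such that
\begin{equation}
\label{eq:partial}
M=N\oplus\bigoplus_{L\in\mathcal S}L .
\end{equation}
One such pair is $(\emptyset,M)$. Write $(\mathcal S,N)\le(\mathcal S',N')$ if $\mathcal S\subseteq\mathcal S'$ and $N\supseteq N'$.

Given a non-empty chain of pairs $(\mathcal S^\alpha,N^\alpha)$, put $\mathcal S=\bigcup_\alpha\mathcal S^\alpha$ and $N=\bigcap_\alpha N^\alpha$. Fix a point $p$, and choose $\alpha$ with $\dim N^\alpha_p$ minimal. Every later pair $(\mathcal S^\beta,N^\beta)$ of the chain has $N^\beta_p=N^\alpha_p$, and hence, by counting dimensions, $L_p=0$ for all $L\in\mathcal S^\beta\setminus\mathcal S^\alpha$. So $N_p=N_p^\alpha$, and \eqref{eq:partial} holds at $p$ for $(\mathcal S,N)$ because it holds for $(\mathcal S^\alpha,N^\alpha)$. As $p$ is arbitrary, $(\mathcal S,N)$ is an upper bound of the chain. By Zorn's lemma there is a maximal pair, which we again denote by $(\mathcal S,N)$.

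Suppose that $N_p\neq0$ for some $p$. Then the rectangle $\{p\}$ is live in~$N$. The union of a non-empty chain of live rectangles $I_\alpha\times J_\alpha$ is the rectangle $(\bigcup_\alpha I_\alpha)\times(\bigcup_\alpha J_\alpha)$, and it is live because any two of its points lie in one member of the chain. By Zorn's lemma again, $N$ has a maximal live rectangle~$R$. Now $N$ is pfd, and it is weakly exact by Remark~\ref{rk:sums}. Proposition~\ref{prop:summand} thus gives $N=L\oplus N'$ with $L\simeq\field_R$, and the pair $(\mathcal S\cup\{L\},N')$ contradicts the maximality of $(\mathcal S,N)$. Therefore $N=0$, and \eqref{eq:partial} is a decomposition of $M$ into rectangle modules.
\end{proof}

\begin{rk}
When $Y$ is a single point, every module is weakly exact. The argument therefore also proves that pfd representations of a totally ordered set decompose into interval modules~\cite[Thm.~1.2]{BCB}.
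\end{rk}

\section{Conclusion}

We have shown that rectangle-decomposability of pfd modules can be tested on squares over any product of two totally ordered sets. The two halves of weak exactness have separate tasks in the proof: for a maximal live rectangle $R$, condition \eqref{eq:I} provides the projection $M\to\field_R$, and condition \eqref{eq:K} provides the inclusion $\field_R\to M$. We end with two questions suggested by the argument.
\begin{enumerate}
\item Does it adapt to products of $d\ge3$ totally ordered sets, with cubes in place of squares? In Step~3 the vector $c$ would be a sum of $d$ terms, and the identity $a=c-b$ would have to be replaced by a distributivity property of $d$ chains of subspaces.
\item How far can finite-dimensionality be weakened? We used it to compare ranks in Step~2, to identify $M^{**}$ with $M$, and to bound chains in Section~\ref{sec:cover}. For one parameter, see the chain conditions of~\cite{CB}.
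\end{enumerate}

\end{document}
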